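# The weak error of numerical schemes for fractional SDEs, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider differential equations driven by a multidimensional fractional Brownian motion with any Hurst index $H>1/4$. For every smooth consistent one-step scheme, including the modified Euler scheme, we prove that the weak error has a complete asymptotic expansion. Its exponents are the sums of $4H-1$, $2H$ and $1$. Under Hörmander's condition the expansion holds in total variation and for densities. This gives the sharp rate $n^{1-4H}$ for $H<1/2$, methods of arbitrarily high weak order, and Monte Carlo cost $\varepsilon^{-2-\eta}$ for every $\eta>0$.

## 1. Introduction

Let $X$ be a $d$-dimensional fractional Brownian motion (fBm) with $H\in(1/4,1)$, and let $V_0,\dots,V_d\in C_b^\infty(\mathbb R^m;\mathbb R^m)$. Consider
$$dY_t=V_0(Y_t)\,dt+\sum_iV_i(Y_t)\,dX^i_t,\qquad Y_0=y_0,\quad t\in[0,1], \tag{1}$$
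in the rough path sense. Thus $Y_1$ is the limit in probability of the Wong–Zakai approximations, that is, of the solutions driven by the piecewise linear interpolations of $X$ [CQ, FV10].

Put $h=1/n$, $t_k=kh$ and $\Delta_kX=X_{t_{k+1}}-X_{t_k}$. The modified Euler scheme is
$$y_{k+1}=y_k+hV_0(y_k)+\sum_iV_i(y_k)\Delta_kX^i+\tfrac12h^{2H}\sum_i(V_i\cdot\nabla V_i)(y_k). \tag{2}$$

### 1.1 Known results

For Brownian motion, Talay and Tubaro [TT] expanded the weak error in powers of $1/n$. Bally and Talay [BT] treated measurable test functions and densities under a Hörmander condition. These proofs use the Markov property. For $H\ne1/2$, the best results I know are the following.

- For $H>1/2$, Hu, Liu and Nualart [HLN] found the first term, of order $1/n$, in the weak error of (2) for smooth test functions.
- For $1/3<H<1/2$, the strong rate of (2) is $n^{1/2-2H}$ [LT]. León, Liu and Tindel [LLT1] bounded its Malliavin derivatives, with weak convergence and convergence of densities as their motivation. In [LLT2] they proved the weak bound $O(n^{1-4H+\epsilon})$ for $C_b^4$ data, and stated their belief that this rate is optimal.
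- For $1/4<H\le1/3$, the weak error for general equations is bounded only through the strong rate $n^{1/2-2H+\epsilon}$ of the Wong–Zakai and simplified third-order schemes [FR, BFRS].
- For $1/4<H<1/2$, the multilevel method of [BFRS] reaches accuracy $\varepsilon$ at cost $\varepsilon^{-\theta}$ for any $\theta>2/(4H-1)$.
- Huber [Hu] recently found the sharp rate $n^{-\min(2H,4H-1)}$ for truncated expected signatures of the piecewise linear interpolation.
- Inahama [I23] proved convergence of mollified Wong–Zakai densities for $1/4<H\le1/2$.

### 1.2 New results

A **scheme** for (1) is a Borel map $\Psi(y;\zeta)\in\mathbb R^m$, where $\zeta=(z,v,h)\in\mathbb R^d\times\mathbb R^d\times\mathbb R$, with two properties. First, $\Psi-y$ is $C_b^\infty$ on $\mathbb R^m\times\{|\zeta|<c\}$ for some $c>0$. Second, at $\zeta=0$,
$$\Psi=y,\qquad \partial_h\Psi=V_0,\qquad \partial_{z_i}\Psi=V_i,\qquad (2\partial_{v_i}+\partial_{z_i}^2)\Psi=V_i\cdot\nabla V_i. \tag{3}$$
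A scalar in the slot $v$ stands for the vector with all entries equal to it. We set
$$y_{k+1}=\Psi(y_k;\Delta_kX,h^{2H},h),\qquad Y^n=y_n .$$
Examples are (2) and the Wong–Zakai, Heun, simplified Milstein and splitting schemes.

Define
$$\mathcal I=\{(j,l)\in\mathbb Z^2: j\ge0,\ 2l\le j\},\qquad \Lambda=\{2Hj-l:(j,l)\in\mathcal I\}.$$
Let $\nu(\alpha)$ be the number of $(j,l)\in\mathcal I$ with $2Hj-l=\alpha$. The set $\Lambda$ consists of the nonnegative integer combinations of $4H-1$, $2H$ and $1$. Each $\nu(\alpha)$ is finite, and $\nu(0)=1$. If $H$ is irrational then $\nu\equiv1$, and no logarithms appear below.

**Theorem 1.** For every $H\in(1/4,1)$ and every scheme there are linear functionals $c_{\alpha,i}$ on $C_b^\infty(\mathbb R^m)$, with $c_{0,0}(f)=Ef(Y_1)$, such that the following holds. For each $M\in(0,\infty)\setminus\Lambda$ there are $K,C$ such that, for all $n$ and $f$,
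$$\Big|Ef(Y^n)-\sum_{\alpha\in\Lambda,\ \alpha<M}\ \sum_{0\le i<\nu(\alpha)}c_{\alpha,i}(f)\,n^{-\alpha}(\log n)^i\Big|\le C\|f\|_{C^K}\,n^{-M}. \tag{4}$$
The coefficients in (4) are bounded by $C\|f\|_{C^K}$.

Let $\sigma$ be the determinant of the Malliavin matrix of $Y_1$. Call $Y_1$ **nondegenerate** if $1/\sigma$ has all moments. This holds under Hörmander's condition, namely that $V_1,\dots,V_d$ and their iterated brackets with $V_0,\dots,V_d$ span $\mathbb R^m$ at $y_0$. See [CHLT] for $H<1/2$ and [BH] for $H>1/2$; the case $H=1/2$ is classical.

**Theorem 2.** Suppose also that $Y_1$ is nondegenerate. Then there are functions $\pi_n,\pi_{\alpha,i}$ in the Schwartz space $\mathcal S(\mathbb R^m)$, with $\pi_{0,0}$ the density of $Y_1$, such that
$$\|\mathrm{Law}(Y^n)-\pi_n\,dy\|_{TV}=O(n^{-\infty})$$
and, for each $M\in(0,\infty)\setminus\Lambda$,
$$\pi_n=\sum_{\alpha<M}\sum_{i<\nu(\alpha)}n^{-\alpha}(\log n)^i\,\pi_{\alpha,i}+O(n^{-M})\quad\text{in }\mathcal S(\mathbb R^m).$$
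In particular, (4) holds for all bounded Borel $f$, with $\|f\|_\infty$ in place of $\|f\|_{C^K}$.

Here $O(n^{-\infty})$ means $O(n^{-M})$ for all $M$, and $\|\mu\|_{TV}=\sup_{|f|\le1}|\int f\,d\mu|$. In the next statement, $f$ is in $C_b^\infty$, or is merely bounded and Borel if $Y_1$ is nondegenerate.

**Corollary 3.**

(a) *Sharp rate.* Let $1/4<H<1/2$. Then $n^{4H-1}(Ef(Y^n)-Ef(Y_1))$ converges. If $Y_1$ is nondegenerate, so does $n^{4H-1}\|\mathrm{Law}(Y^n)-\mathrm{Law}(Y_1)\|_{TV}$. There is an equation satisfying Hörmander's condition for which, with the scheme (2), the latter limit is positive for every such $H$.

(b) *Arbitrary order.* For $M\in(0,\infty)\setminus\Lambda$, define weights $w_j$, depending only on $H$ and $M$, by
$$\sum_jw_jz^j=\prod_{\alpha\in\Lambda,\ 0<\alpha<M}\Big(\frac{z-2^{-\alpha}}{1-2^{-\alpha}}\Big)^{\nu(\alpha)}.$$
Then $\sum_jw_jEf(Y^{2^jn})=Ef(Y_1)+O(n^{-M})$.

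(c) *Complexity.* For every $H>1/4$ and $\eta>0$, one can compute $Ef(Y_1)$ with root mean square error $\varepsilon$ at cost $O(\varepsilon^{-2-\eta})$.

We assume more smoothness than [LLT2], and unlike [BFRS] we treat only functions of the terminal value. The coefficients are not given in closed form, but extrapolation needs only the exponents.

### 1.3 Method

We split $X$ into a part that is smooth at scale $\delta\approx h^{1/4}$ and a small independent rough part. Taylor expansion in the rough part reduces the problem to finitely many explicit lattice sums. These sums have expansions in the powers $h^{2Hj-l}$. Analytic continuation in the Hurst index then removes the pairs $(j,l)\notin\mathcal I$, because they would cause divergence just above $1/4$.

Several ideas are borrowed. Enlarging the driver by a quadratic process comes from [LT, LLT1]. The integrability argument comes from [CLL, LLT2], and differentiation along an independent copy from [I14]. The passage to densities is in the spirit of [BCP]. Scale splitting and analytic regularisation are standard in renormalisation theory.

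## 2. Conventions and quoted results

Call a scheme **tempered** if it is smooth everywhere and each derivative of $\Psi-y$ (including order zero) is bounded by a polynomial in $|\zeta|$, uniformly in $y$. The scheme (2) is tempered. Multiplying $\Psi-y$ by a cutoff in $\zeta$ makes any scheme tempered, and changes $Y^n$ only with probability $O(n^{-\infty})$. *So we assume from now on that schemes are tempered.*

For a piecewise $C^1$ path $Z$, let $\mathbf Z$ be its iterated integrals of order at most three, with the usual homogeneous norms. Let $3<p<4$. We use the following facts.

**(F1)** [FV10, Ch. 15; FV11] Let $W$ be a centred continuous Gaussian process with independent components, and let $1/4<\gamma'<\gamma\le1/2$. Suppose its covariance has two-dimensional $\frac1{2\gamma}$-variation at most $C(t-s)^{2\gamma}$ on each $[s,t]^2$. Then the iterated integrals of order $r\le3$ over $[s,t]$ of its piecewise linear interpolations have $L^2$ norm at most $C'(t-s)^{r\gamma'}$. The constant $C'$ depends only on $C,\gamma,\gamma'$ and the dimension.

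**(F2)** [FV10, Chs. 10–11] For $C_b^\infty$ vector fields, the flow $\Phi$ driven by $Z$ over $[s,t]$ satisfies $\|\Phi^{\pm1}-\mathrm{id}\|_{C^K}\le C$. Here $C$ depends only on $K$, $p$, the vector fields and a bound for $\|\mathbf Z\|_{p\text{-var};[s,t]}$.

**(F3)** [FV10, §9.4] The lift of $Z+\eta$ has $p$-variation norm at most $C(\|\mathbf Z\|_{p\text{-var}}+\|\eta\|_{4/3\text{-var}})$.

**(F4)** [FV06; FV10, Ch. 15] The Cameron–Martin space of an fBm with index greater than $1/4$ embeds continuously in the paths of finite $4/3$-variation.

**(F5)** (Discrete sewing [LLT1].) Let $R_{st}$ be a Banach-valued function of grid points and let $\mu>1$. If $\|R_{t_kt_{k+1}}\|\le h^\mu$ and $\|R_{st}-R_{su}-R_{ut}\|\le(t-s)^\mu$ for $s\le u\le t$, then $\|R_{st}\|\le C_\mu(t-s)^\mu$.

We also use Gaussian hypercontractivity, Kolmogorov's criterion for rough paths, Borell's inequality and basic Malliavin calculus.

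## 3. Uniform stability

For $\gamma\in(1/4,1/3)$, let $\mathcal G(\gamma,C_0)$ be the following class of centred continuous Gaussian processes $W$ on $[0,1]$ with $W_0=0$. The components are independent and have stationary increments. The variograms $v_i(t)=E|W^i_t|^2$ are $C^2$ for $t>0$, and
$$v_i(t)\le C_0t^{2\gamma},\qquad |v_i''(t)|\le C_0t^{2\gamma-2}.$$
Finally, $\|\eta\|_{4/3\text{-var}}\le C_0\|\eta\|_{\mathcal H}$ for all $\eta$ in the Cameron–Martin space $\mathcal H$ of $W$. The class grows when $\gamma$ decreases.

**Proposition 4.** Let $W\in\mathcal G(\gamma,C_0)$. Put $\psi_k=\Psi(\cdot\,;\Delta_kW,v(h),h)$ and $\Psi_{k,l}=\psi_{l-1}\circ\dots\circ\psi_k$. For all $K$ and $q<\infty$,
$$\Big\|\max_{k\le l}\|\Psi_{k,l}-\mathrm{id}\|_{C^K}\Big\|_{L^q}\le C(\Psi,K,q,\gamma,C_0).$$
If $W$ has $C^1$ paths, the same bound holds for $\sup_{s\le t}\|\Phi_{s,t}^{\pm1}-\mathrm{id}\|_{C^K}$, where $\Phi$ is the flow of (1) driven by $W$.

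*Proof.* **Step 1: a modified equation.** Give $z,v,h$ the weights $1,2,3$, and put $[\zeta]=|z|+|v|^{1/2}+|h|^{1/3}$. Call the following polynomials *letters*:

- weight 1: $z_i$;
- weight 2: $z_iz_j-\mathbf 1_{i=j}v_i$;
- weight 3: $z_iz_jz_l$, $z_iv_j$ and $h$.

There are $C_b^\infty$ vector fields $U_\ell$, indexed by the letters, such that the time-one flow $\tilde\Psi(\cdot\,;\zeta)$ of $\sum_\ell\ell(\zeta)U_\ell$ satisfies, for bounded $\zeta$,
$$\|\Psi(\cdot\,;\zeta)-\tilde\Psi(\cdot\,;\zeta)\|_{C^K}\le C[\zeta]^4. \tag{5}$$

To see this, match Taylor coefficients in order of weight. At weight 1, take $U_{z_i}=V_i$. At weight 2, subtract $\frac12\sum z_iz_jV_i\cdot\nabla V_j$ from the corresponding part of $\Psi$. By (3), the difference is annihilated by each $2\partial_{v_i}+\partial_{z_i}^2$, so it is a combination of letters. At weight 3, every monomial is a letter.

For a path $w$, let $Z(w)$ be the piecewise linear path whose component $\ell$ has increments $\ell(\Delta_kw,v(h),h)$. Compositions of the corresponding maps $\tilde\Psi$ form the flow of $dy=\sum_\ell U_\ell(y)\,dZ^\ell$.

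**Step 2: the enlarged driver.** Let $Z=Z(W)$. Let $\mathbf w$ be a word of at most three letters, of total weight $|\mathbf w|$. We claim that, after decreasing $\gamma$ slightly, the iterated integral $Z^{\mathbf w}$ satisfies
$$\|Z^{\mathbf w}_{st}\|_{L^q}\le C_q(t-s)^{\gamma|\mathbf w|}. \tag{6}$$
By hypercontractivity it suffices to take $q=2$. First let $s,t$ be grid points. By stationarity we may take $s=0$ and $t=Nh$.

*Words in the letters $z_i$.* Write $W_I$ for the increment of one component over an interval $I$. For nonoverlapping intervals, $|EW_IW_J|\le C\int_I\int_J|u-u'|^{2\gamma-2}$. Also $\int_I\int_{I^c}|u-u'|^{2\gamma-2}\le C|I|^{2\gamma}$.

Let $J$ range over a partition. Each $J\subset I$ then has $|EW_IW_J|\le C|J|^{2\gamma}$, and the other $J$ contribute at most $C|I|^{2\gamma}$ in total. Hence $\sum_J|EW_IW_J|^{1/(2\gamma)}\le C|I|$, and (F1) applies.

*Single letters of weight 2 or 3.* Put
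$$\xi_k=h^{-\gamma}\Delta_kW,\qquad S_k=\sum_{j<k}\xi_j+\tfrac12\xi_k,\qquad b(k)=(1+|k|)^{2\gamma-2}.$$
The sequence $b$ is summable. Suppressing component indices, for $k,l<N$ we have
$$|E\xi_k\xi_l|\le Cb(k-l),\qquad |ES_k\xi_l|\le C,\qquad |ES_kS_l|\le CN^{2\gamma}.$$
Each of these letters other than $h$ gives $h^{\gamma|\ell|}$ times a bounded combination of Wick monomials in $\xi_k$ of positive degree. The sum over $k<N$ of such a monomial has variance at most $CN\le CN^{4\gamma}$. This gives (6). The letter $h$ is trivial.

*Words with weights $(1,2)$.* The iterated integral is $h^{3\gamma}\sum_{k<N}S_k\,{:}\xi_k\xi_k{:}$. The third chaos part of the sum has variance at most
$$C\sum_{k,l<N}\big(N^{2\gamma}b(k-l)^2+b(k-l)\big)\le CN^{1+2\gamma}\le CN^{6\gamma}.$$
Its first chaos part has the form $\sum_kc_k\xi_k$ with bounded $c_k$, so its variance is at most $CN$. Weights $(2,1)$ follow by integration by parts.

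*Words of weight at least 4.* Induct on the length of the word. Chen's identity and Hölder's inequality verify the hypotheses of (F5) with $\mu=\gamma|\mathbf w|>1$.

Inside a grid cell, (6) holds because $Z$ is linear there and $\gamma|\ell|<1$ for each letter. Chen's identity then gives (6) for all $s,t$.

Fix $p\in(1/\gamma,4)$. By Kolmogorov's criterion there is a constant $C_1$, uniform in $n$ and $W$, such that
$$A=\{w:\|\mathbf Z(w)\|_{1/p\text{-Höl}}\le C_1\}$$
satisfies $P(W\in A)\ge1/2$.

**Step 3: a deterministic bound.** Run the scheme along $w+\eta$, where $w\in A$ and $\eta\in\mathcal H$. Put
$$\omega(s,t)=t-s+\|\eta\|_{4/3\text{-var};[s,t]}^{4/3},\qquad \omega_k=\omega(t_k,t_{k+1}).$$
Consider a grid interval with $\omega(s,t)\le\epsilon\le1$. On it, $|\Delta_k\eta|\le\omega_k^{3/4}$, and the data $\zeta_k$ of step $k$ satisfy $[\zeta_k]\le C\omega_k^{1/4}$.

The weight-one components of $Z(w+\eta)-Z(w)$ interpolate $\eta$. The other components have increments at most $C\omega_k^{1/4}|\Delta_k\eta|\le C\omega_k$. So this difference has $4/3$-variation at most $C$ on $[s,t]$.

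By (F3) and (F2), the modified compositions satisfy $\|\tilde\Psi_{k,l}-\mathrm{id}\|_{C^{K+1}}\le C_2$ within $[s,t]$, with $C_2$ independent of $\epsilon$. By (5), $\|\psi_k-\tilde\psi_k\|_{C^K}\le C\omega_k$. Now
$$\Psi_{k,l}-\tilde\Psi_{k,l}=\sum_{j=k}^{l-1}\big(\tilde\Psi_{j+1,l}\circ\psi_j-\tilde\Psi_{j+1,l}\circ\tilde\psi_j\big)\circ\Psi_{k,j}.$$
If $\|\Psi_{k,j}-\mathrm{id}\|_{C^K}\le C_2+1$ for all $k\le j<l$, the right side has $C^K$ norm at most $C_3\epsilon$. Fix $\epsilon\le1/C_3$. Induction on $l$ gives $\|\Psi_{k,l}-\mathrm{id}\|_{C^K}\le C_2+1$ within $[s,t]$.

Any grid interval splits into at most $2\omega(0,1)/\epsilon+1$ pieces, each of which either has $\omega\le\epsilon$ or is a single step. Indeed, take alternately a maximal piece of the first kind and one further step. For a single step, temperedness gives $\|\psi_k-\mathrm{id}\|_{C^K}\le e^{C(1+\omega_k)}$.

The operator $g\mapsto g\circ\psi$ on $C_b^K$ has norm at most $C(1+\|\psi-\mathrm{id}\|_{C^K})^K$. Composing the pieces therefore gives
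$$\max_{k\le l}\|\Psi_{k,l}-\mathrm{id}\|_{C^K}\le\exp\big(C(1+\|\eta\|_{\mathcal H}^{4/3})\big). \tag{7}$$

**Step 4: moments.** By Borell's inequality, with probability at least $1-e^{-\lambda^2/2}$ we can write $W=w+\eta$ with $w\in A$ and $\|\eta\|_{\mathcal H}\le\lambda$. Since $4/3<2$, (7) gives all moments.

If $W$ is $C^1$, letting $n\to\infty$ in (6) gives the same estimate for the lift of $(t,W_t)$. Define $A$ using this lift, split $[0,1]$ into intervals with $\omega\le1$, and apply (F3) and (F2) on each. This gives (7) for $\Phi^{\pm1}$, and Borell's inequality applies again. ∎

## 4. Splitting the noise

For $0<\delta\le1$, put
$$v_\beta^<(t)=(t^2+\delta^2)^\beta-\delta^{2\beta},\qquad v_\beta^>(t)=|t|^{2\beta}-v_\beta^<(t).$$
In this section $\beta\in(1/4,1)$ is real, and constants may depend on it. Fix $\gamma\in(1/4,\min(H,\beta,1/3))$ and set $\kappa=\beta-\gamma$. The letter $\Xi$ denotes a random variable, changing from line to line, whose moments are all bounded uniformly in $n$ and $\delta$.

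**Lemma 5.** There are independent centred Gaussian processes $x$ and $B$ on $\mathbb R$, each with $d$ independent components and stationary increments, whose variograms are $v_H^<$ and $v_\beta^>$. The process $(x,\delta^{-\kappa}B)$ lies in $\mathcal G(\gamma,C_0)$, with $C_0$ independent of $\delta$. Moreover, $x$ is smooth and $\sup_{[-1,2]}\delta^k|\partial_t^kx|\le\Xi$ for each $k\ge1$.

*Proof.* Each function $1-e^{-ut^2}$ is a variogram, and
$$|t|^{2\beta}=c_\beta\int_0^\infty(1-e^{-ut^2})\,u^{-1-\beta}\,du .$$
Inserting the factor $e^{-u\delta^2}$ gives $v_\beta^<$, and inserting $1-e^{-u\delta^2}$ gives $v_\beta^>$. So both are variograms.

Note that $\delta^{-2\kappa}(1-e^{-u\delta^2})\le u^\kappa$. Hence the variograms of $x$ and $\delta^{-\kappa}B$ have the form $v(t)=\int(1-e^{-ut^2})g(u)\,du$ with $0\le g(u)\le Cu^{-1-b}$, for $b=H$ and $b=\gamma$ respectively. This gives $v(t)\le Ct^{2b}$ and $|v''(t)|\le Ct^{2b-2}$. It also shows that the covariance is dominated, as a quadratic form, by a multiple of that of an fBm of index $b$. The Cameron–Martin bound then follows from (F4).

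Finally, $v_H^<$ is smooth, and $\delta^k\partial_t^kx$ is stationary with variance $C_k\delta^{2H}$. Sobolev's inequality on intervals of length $\delta$ gives $E\sup_{[-1,2]}|\delta^k\partial_t^kx|^q\le C\delta^{Hq-1}$, which is bounded for $q\ge4$. ∎

### 4.1 Derivatives in the rough direction

Let $\Psi^\theta_{k,l}$ be the composition of the steps $j=k,\dots,l-1$ with data
$$\big(\Delta_jx+\theta\Delta_jB,\ v_H^<(h)+\theta^2v_\beta^>(h),\ h\big).$$
When $\beta=H$, we may take $X=x+B$, and then $Y^n=\Psi^1_{0,n}(y_0)$.

Choose $c\in C_b^\infty(\mathbb R)$ with $c(\lambda)=\lambda$ on $[-1,1]$. The map
$$\big((y,\lambda);(z,z'),(v,v'),h\big)\longmapsto\big(\Psi(y;z+c(\lambda)z',\,v+c(\lambda)^2v',\,h),\ \lambda\big) \tag{8}$$
is a tempered scheme on $\mathbb R^{m+1}$ for the vector fields $V_0$, $V_i$ and $c(\lambda)V_i$. Apply Proposition 4 to it, with driver $(x,\delta^{-\kappa}B)$ and $\lambda=\delta^\kappa\theta$. We obtain, for all $j$ and $K$,
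$$\max_{k\le l}\sup_{|\theta|\le1}\|\partial_\theta^j(\Psi^\theta_{k,l}-\mathrm{id})\|_{C^K}\le\Xi\,\delta^{\kappa j}. \tag{9}$$

### 4.2 Removing the smooth flow

Let $\Phi_t$, $t\in[-1,2]$, be the flow of (1) driven by $x$, with $\Phi_0=\mathrm{id}$. Proposition 4 and stationarity give $\sup_t\|\Phi_t^{\pm1}-\mathrm{id}\|_{C^K}\le\Xi$. For $t\in[-1,1]$ and $h\in[0,\delta]$, define
$$\Gamma(u;t,h,z,v)=\Phi_{t+h}^{-1}\Big(\Psi\big(\Phi_t(u);\,x_{t+h}-x_t+z,\ v_H^<(h)+v,\ h\big)\Big).$$

Consider $\Gamma-u$ as a function of $(u,t/\delta,h/\delta,z,v)$. By Lemma 5 and the differential equations for $\Phi^{\pm1}$, each of its derivatives at $z=v=0$ is bounded by $\Xi$, uniformly in $u,t,h$.

At $h=z=v=0$ we have $\Gamma=u$ and $\partial_h\Gamma=0$, by (3) and because $(v_H^<)'(0)=0$. Therefore
$$\|\Gamma(\cdot\,;t,h,0,0)-\mathrm{id}\|_{C^K}\le\Xi\,(h/\delta)^2. \tag{10}$$
With $\Gamma_k^\theta=\Gamma(\cdot\,;t_k,h,\theta\Delta_kB,\theta^2v_\beta^>(h))$, we have
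$$\Psi^\theta_{k,n}\circ\Phi_{t_k}=\Phi_1\circ\Gamma^\theta_{n-1}\circ\dots\circ\Gamma^\theta_k. \tag{11}$$

Take $\beta=H$. Then (9)–(11) give $|Y^n-\Phi_1(y_0)|\le\Xi(\delta^\kappa+h/\delta^2)$. The same holds for the cut-off Wong–Zakai scheme with $n'\ge n$ steps. Choose $\delta=n^{-1/4}$ and let $n'\to\infty$. Fatou's lemma gives
$$\|Y^n-Y_1\|_{L^q}\le C_q\,n^{-\kappa/4}\qquad\text{for all }q<\infty. \tag{12}$$

## 5. Lattice sums

In this section $h>0$ is a continuous variable, $\Theta=h\partial_h$, and $\mathbb N=\{1,2,\dots\}$. The parameter $\beta$ ranges over
$$O=\{\beta\in\mathbb C:\ 1/8<\operatorname{Re}\beta<(1+H)/2,\ |\operatorname{Im}\beta|<1\},$$
and all constants are uniform on $O$. Put
$$\varrho_\beta(t,h)=\tfrac12\big((t+h)^{2\beta}+(t-h)^{2\beta}-2t^{2\beta}\big),\qquad \rho_\beta(g)=\varrho_\beta(g,1)\quad(g\in\mathbb N).$$
The sequence $\rho_\beta$ is bounded, and
$$\rho_\beta(g)=h^{-2\beta}\varrho_\beta(gh,h). \tag{13}$$
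All derivatives of $\varrho_\beta$ are bounded where $h\ge0$ is bounded and $t-h\ge c>0$. Define
$$Q_{J,L}(\Theta)=\prod_{j=0}^J\prod_{|l|\le L}(\Theta+2\beta j-l).$$
We repeatedly use the identity $Q(\Theta)(h^aF)=h^aQ(\Theta+a)F$.

Let $E$ be a finite family of nonempty subsets of $\{1,\dots,r\}$, called edges, with repetitions allowed. Write $g_e=\sum_{i\in e}g_i$ and
$$S_E[\varphi](h)=\sum_{g\in\mathbb N^r}\varphi(hg,h)\prod_{e\in E}\rho_\beta(g_e).$$

**Lemma 6.** Given $r,E,R_0$ and $M\ge0$, the following holds for all large $L$. For each $k\ge0$ there are $K,C$ such that every $\varphi\in C^\infty([0,\infty)^{r+1})$ supported in $[0,R_0]^{r+1}$ satisfies
$$|\Theta^kQ_{|E|,L}(\Theta)S_E[\varphi](h)|\le C\|\varphi\|_{C^K}h^M\qquad(h>0).$$

*Proof.* We have $\Theta S_E[\varphi]=S_E[\mathcal E\varphi]$, where $\mathcal E=t\cdot\nabla_t+h\partial_h$. So it suffices to treat $k=0$. We induct on $|E|$, for all $r,R_0,M$ at once.

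*Coordinates in no edge.* For $\phi\in C_c^\infty([0,\infty))$, put $G(h)=h\sum_{g\ge1}\phi(hg)$. For $j\ge1$,
$$h^jG^{(j)}(h)=h\sum_{g\ge1}\eta(hg),\qquad \eta=(t^j\phi^{(j-1)})'.$$
Here $\int\eta=0$ and $\eta=O(t^{j-1})$ at zero. The Euler–Maclaurin formula therefore gives $|G^{(j)}|\le C\|\phi\|_{C^{2j}}$. The same argument works with parameters.

Thus summing over a coordinate that lies in no edge replaces $\varphi$ by $h^{-1}\tilde\varphi$, where $\tilde\varphi$ is smooth and $\|\tilde\varphi\|_{C^K}\le C\|\varphi\|_{C^{2K}}$. The factor $h^{-1}$ only shifts $M$ and $L$ by one. So we may assume that every coordinate lies in an edge. In particular, $r=0$ if $E$ is empty.

*Weights supported away from the origin.* Let $Q'=Q_{|E|,L}/Q_{0,L}$. Suppose $\phi$ is supported in $\{R_0/2\le|(t,h)|_\infty\le2R_0\}$. We claim that, for large $L$,
$$|Q'(\Theta)S_E[\phi](h)|\le C\|\phi\|_{C^K}h^M. \tag{14}$$
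Split $\phi$ into one piece supported in $\{h\ge R_0/16\}$ and $r$ pieces supported in $\{t_i\ge R_0/4,\ h\le R_0/8\}$.

For the first piece the sum has boundedly many terms, so (14) is immediate. For the piece with index $i$, choose an edge $e\ni i$ and use (13) to absorb its factor into the weight. The sum becomes $h^{-2\beta}$ times a sum with one edge fewer and a smooth weight. Since $Q'(\Theta-2\beta)=Q_{|E|-1,L}(\Theta)$, the induction hypothesis with $M+2$ gives (14).

*General weights.* Take $L>M$ and put $\psi=Q_{0,L}(\mathcal E)\varphi$. The operator $\mathcal E$ multiplies a monomial by its degree. So all derivatives of $\psi$ of order at most $L$ vanish at the origin.

Let $\chi$ be a cutoff equal to one on $[0,R_0]^{r+1}$ and supported in $[0,2R_0]^{r+1}$. Put $\psi_j=(\chi-\chi(2\,\cdot))\,\psi(2^{-j}\cdot)$. Then $\psi=\sum_{j\ge0}\psi_j(2^j\cdot)$ away from the origin, and $\|\psi_j\|_{C^K}\le C2^{-jL}\|\psi\|_{C^{K+L}}$. By (14),
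$$|Q_{|E|,L}(\Theta)S_E[\varphi](h)|=\Big|\sum_j\big(Q'(\Theta)S_E[\psi_j]\big)(2^jh)\Big|\le C\|\varphi\|_{C^{K'}}\sum_j2^{-jL}(2^jh)^M .$$
The last sum is at most $Ch^M$. ∎

We need a version for ordered sums whose weights vary at scale $\delta$. A **$\delta$-weight** is a function $\varphi(t,h;\beta)$ that is smooth in $(t,h)\in[-1,1]^r\times[0,\delta]$ and, together with its derivatives, bounded and holomorphic in $\beta\in O$. Put
$$\|\varphi\|_{K,\delta}=\max_{|j|\le K}\delta^{|j|}\sup|\partial_{t,h}^j\varphi|.$$
For a finite family $E$ of pairs $1\le a<b\le r$, consider
$$\Sigma_n=\sum_{0\le k_1<\dots<k_r<n}\varphi(k_1/n,\dots,k_r/n,1/n;\beta)\prod_{(a,b)\in E}\rho_\beta(k_b-k_a). \tag{15}$$

**Lemma 7.** Let $\delta\le1/(4r+4)$. There is a function $\mathsf S(h,\beta)$ on $(0,\delta^4]\times O$, smooth in $h$ and holomorphic in $\beta$, with $\mathsf S(1/n,\beta)=\Sigma_n$ for $n\ge\delta^{-4}$. For each $M$, all large $L$ and each $k$,
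$$|\Theta^kQ_{|E|,L}(\Theta)\mathsf S|\le C\|\varphi\|_{K,\delta}\,h^M ,$$
where $L,K,C$ do not depend on $\delta$ or $\varphi$.

*Proof.* Multiply $\varphi$ by a cutoff in $h/\delta$ that equals one on $[0,1/2]$ and vanishes near $1$. Introduce the gaps
$$g_0=k_1+1,\qquad g_i=k_{i+1}-k_i,\qquad g_r=n-k_r.$$
They are positive integers with $\sum_ihg_i=1+h$, and each pair in $E$ corresponds to a set of gaps.

By a smooth partition of unity in $(hg_0,\dots,hg_r)$, we may assume that $hg_i\ge1/(2r+2)$ for one fixed $i$. Use (13) to absorb the edges containing this gap, and substitute $hg_i=1+h-\sum_{j\ne i}hg_j$. The other gaps now range freely over $\mathbb N^r$, because the cutoff enforces $g_i>0$.

We obtain terms $h^{-2\beta j}S_{E_1}[\varphi_1](h)$ with $|E_1|=|E|-j$. Each $\varphi_1$ is supported in $[0,2]^r\times[0,\delta]$, and $\|\varphi_1\|_{K,\delta}\le C\|\varphi\|_{K,\delta}$. These terms make sense for real $h$, and their sum defines $\mathsf S$.

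Put $\epsilon=h/\delta$ and $\phi(t,\epsilon)=\varphi_1(\delta t,\delta\epsilon)$. Then $S_{E_1}[\varphi_1](h)=S_{E_1}[\phi](\epsilon)$ and $\|\phi\|_{C^K}\le C\|\varphi\|_{K,\delta}$. Since $h\le\delta^4$,
$$h\le\epsilon\le h^{3/4},\qquad \delta^{-1}\le h^{-1/4}. \tag{16}$$

By another partition of unity, assume that for some set $F$ we have $t_i\ge2$ for $i\in F$ and $t_i\le3$ for $i\notin F$. Absorb the $j'$ edges that meet $F$. We are left with
$$h^{-2\beta j}\epsilon^{-2\beta j'}S_{E_2}[\phi](\epsilon),\qquad |E_2|=|E|-j-j',$$
where no edge of $E_2$ meets $F$ and the new weight $\phi$ obeys the same bounds.

Let $\bar\phi=\int\phi\,dt_F$, and write
$$S_{E_2}[\phi]=\epsilon^{-|F|}S_{E_2}[\bar\phi]+\mathrm{Err}[\phi].$$
Integration by parts in $t_F$ shows that $\Theta^k\mathrm{Err}[\phi]=\mathrm{Err}[\mathcal E^k\phi]$. The weight has compact support in $t_F\in(0,\infty)^F$. So Poisson summation bounds this error by $C\delta^{-r-k}\epsilon^{M'}\|\phi\|_{C^K}$, for any $M'$ and a suitable $K$. By (16), it is smaller than any prescribed power of $h$.

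The weight $\bar\phi$ has support in a fixed box, and $\|\bar\phi\|_{C^K}\le C\delta^{-r}\|\phi\|_{C^K}$. The polynomial $Q_{|E|,L}(\Theta-2\beta(j+j')-|F|)$ is a multiple of $Q_{|E_2|,L-r}(\Theta)$. For large $L$, Lemma 6 therefore bounds the contribution of the main term by
$$Ch^{-2|E|-r}\delta^{-r}\epsilon^{M'}\|\varphi\|_{K,\delta}.$$
Choose $M'$ large and use (16). ∎

## 6. Proof of Theorem 1

We need two elementary tools. The first concerns the equation $(\Theta-\alpha)u=g$, where $|g(h)|\le Ah^M$ on $(0,h_0]$. If $\operatorname{Re}\alpha\ne M$, a solution is
$$u(h)=h^\alpha\int_{h_*}^hs^{-\alpha-1}g(s)\,ds,\qquad h_*=\begin{cases}0,&\operatorname{Re}\alpha<M,\\ h_0,&\operatorname{Re}\alpha>M.\end{cases} \tag{17}$$
It satisfies $|u|\le Ah^M/|M-\operatorname{Re}\alpha|$, whatever $h_0$ is.

The second is a Campanato-type patching lemma. Let $\mathcal P$ be the kernel of a polynomial in $\Theta$ with real roots. It is invariant under dilations and is spanned by functions $h^\alpha(\log h)^i$.

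**Lemma 8.** Suppose $M>0$ is not one of the roots. Let $a_n$ be elements of a Banach space $\mathbb B$ with $\|a_n\|\le A$. Suppose that for each $k\ge k_0$ there is $P_k\in\mathcal P\otimes\mathbb B$ with
$$\|a_n-P_k(1/n)\|\le A2^{-kM}\qquad(2^k\le n\le2^{k+2}).$$
Then there is $P\in\mathcal P\otimes\mathbb B$ with $\|a_n-P(1/n)\|\le CAn^{-M}$ for all $n$. It has only exponents below $M$, and its coefficients are bounded by $CA$. Here $C=C(\mathcal P,M,k_0)$.

*Proof.* Choose $\dim\mathcal P$ points of $(1/4,1/2)$ at which interpolation in $\mathcal P$ is uniquely solvable. Interpolation is uniformly bounded at all nearby systems of points. After increasing $k_0$, we can choose such a system among the points $2^k/n$, $2^{k+1}\le n\le2^{k+2}$.

It follows that $P_{k_0}$ has coefficients at most $CA$. It also follows that $G_k=P_{k+1}-P_k$ has coefficients at most $CA2^{-kM}$ in the basis $(2^kh)^\alpha(\log 2^kh)^i$.

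Let the superscripts $-$ and $+$ denote the parts with $\alpha<M$ and $\alpha>M$. Put $P=P_{k_0}^-+\sum_{k\ge k_0}G_k^-$. Then
$$P_l-P=P_{k_0}^++\sum_{k_0\le k<l}G_k^+-\sum_{k\ge l}G_k^- .$$
For $h\in[2^{-l-1},2^{-l}]$, a term of $G_k$ with exponent $\alpha$ is at most $CA2^{-lM}2^{(k-l)(\alpha-M)}(1+|k-l|)^C$. So the right side is at most $CA2^{-lM}$. ∎

Now fix $M\in(0,\infty)\setminus\Lambda$. Let $\kappa$ be the constant of Section 4 for $\beta=H$. Choose integers $N\ge4M/\kappa$ and $R\ge3N+2M$. Let $\delta\le1/(4R+4)$ and $h=1/n\le\delta^4$. Below, $\|f\|$ means $\|f\|_{C^K}$ for a sufficiently large $K$, independent of $n$ and $\delta$.

**Step 1: Taylor expansion.** For real $\beta\in(1/4,1)$, put
$$T_n(\beta)=\sum_{j<N}\frac1{j!}\,E\,\partial_\theta^jf\big(\Psi^\theta_{0,n}(y_0)\big)\Big|_{\theta=0}.$$
By (9),
$$|Ef(Y^n)-T_n(H)|\le C\|f\|\delta^{4M},\qquad\text{and}\qquad \sup_n|T_n(\beta)|<\infty\ \text{ for each }\beta. \tag{18}$$

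**Step 2: reduction to lattice sums.** Let $\mu$ be a multi-index in $(z,v)\in\mathbb R^d\times\mathbb R$, and let $\|\mu\|$ be its degree with $v$ counted twice. Define operators
$$A_\mu(t,h)g=\frac1{\mu!}\,\partial^\mu_{z,v}\big[g\circ\Gamma(\cdot\,;t,h,z,v)-g\big]\Big|_{z=v=0}.$$
They depend on $x$, but not on $B$ or $\beta$. By Section 4.2, for a suitable $K'$,
$$\delta^{|j|}\|\partial^j_{t,h}A_\mu g\|_{C^K}\le\Xi\|g\|_{C^{K'}},\qquad \|A_0g\|_{C^K}\le\Xi(h/\delta)^2\|g\|_{C^{K'}}. \tag{19}$$

Put $\xi_k=(\Delta_kB,v_\beta^>(h))$. The Taylor series in $\theta$ of the operator $g\mapsto g\circ\Gamma_k^\theta$ is $I+\sum_\mu\theta^{\|\mu\|}\xi_k^\mu A_\mu(t_k,h)$. By (11), $T_n(\beta)$ is therefore the expectation of
$$\sum_{r\ge0}\ \sum_{\|\mu_1\|+\dots+\|\mu_r\|<N}\ \sum_{k_1<\dots<k_r}\xi_{k_1}^{\mu_1}\cdots\xi_{k_r}^{\mu_r}\,\big[A_{\mu_1}(t_{k_1},h)\cdots A_{\mu_r}(t_{k_r},h)(f\circ\Phi_1)\big](y_0).$$

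Group the terms with $r\ge R$ by their first $R$ factors. By (11), the remaining factors sum to a Taylor polynomial in $\theta$ of $f\circ\Psi^\theta_{k_R+1,n}\circ\Phi_{t_{k_R+1}}$, evaluated at $\theta=1$. By (9), its $C^K$ norms are at most $\Xi\|f\|$. At least $R-N$ of the first $R$ indices $\mu_i$ vanish. By (19), these terms contribute at most
$$C\|f\|\,n^R(h/\delta)^{2(R-N)}\le C\|f\|\,h^{(R-3N)/2}\le C\|f\|\,h^M .$$

For $r<R$, use the independence of $x$ and $B$. By (19), the expectation of the bracket is a $\delta$-weight. By Wick's formula, the expectation of the product of the $\xi$'s is a sum of products of fewer than $N$ factors. Each factor is either $h^{2\beta}-v_\beta^<(h)$ or
$$h^{2\beta}\rho_\beta(k_b-k_a)-\tfrac12\big(v_\beta^<(t+h)+v_\beta^<(t-h)-2v_\beta^<(t)\big),\qquad t=t_{k_b}-t_{k_a}>0.$$
The terms involving $v_\beta^<$ are $\delta$-weights, with norms bounded uniformly in $\delta$.

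So the terms with $r<R$ form a finite sum of expressions $h^{2\beta J}\Sigma_n$. Here $\Sigma_n$ is as in (15), $|E|\le J<N$, and the weights have norms at most $C\|f\|$.

Fix $M_1>\max(2N,M)$ with $M_1\notin\Lambda$. Lemma 7 gives an integer $L$ and a function $\mathsf T(h,\beta)$ on $(0,\delta^4]\times O$, smooth in $h$ and holomorphic in $\beta$, such that
$$|T_n(\beta)-\mathsf T(1/n,\beta)|\le C_\beta\|f\|n^{-M}\qquad(\beta\in O\text{ real},\ \beta>1/4), \tag{20}$$
$$|\mathsf Q_\beta(\Theta)\mathsf T|\le C\|f\|h^{M_1},\qquad \mathsf Q_\beta(\Theta)=\prod_{j=0}^N\prod_{|l|\le L}\big(\Theta-(2\beta j-l)\big). \tag{21}$$
Neither $L$ nor the constants depend on $\delta$, and (21) is uniform on $O$.

**Step 3: only pairs in $\mathcal I$ occur.** Write $\mathsf Q_\beta=\mathsf Q_\beta^{\rm bad}\mathsf Q_\beta^{\rm good}$, where $\mathsf Q_\beta^{\rm good}$ collects the factors with $(j,l)\in\mathcal I$.

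All roots of $\mathsf Q_\beta^{\rm bad}$ have real part below $2N<M_1$. Apply (17) to $\mathsf Q_\beta(\Theta)\mathsf T$ once for each of these roots, always with $h_*=0$. This produces a function $U$, holomorphic in $\beta$, such that
$$\mathsf Q_\beta^{\rm bad}(\Theta)U=\mathsf Q_\beta(\Theta)\mathsf T,\qquad |U|\le C\|f\|h^{M_1}.$$
We claim that
$$\mathsf Q_\beta^{\rm good}(\Theta)\mathsf T=U\qquad\text{for all }\beta\in O. \tag{22}$$

First take an irrational $\beta\in(\frac14,\frac14+\frac1{4N})$. The roots of $\mathsf Q_\beta$ are then distinct. The bad roots are negative, since for them
$$2\beta j-l\le2\beta j-\tfrac{j+1}2<0 .$$
By (17), there is a bounded function $\mathsf T_1$ with $\mathsf Q_\beta^{\rm good}(\Theta)\mathsf T_1=U$. Then $\mathsf T-\mathsf T_1$ is annihilated by $\mathsf Q_\beta(\Theta)$, so it is a linear combination of the powers $h^{2\beta j-l}$.

By (18) and (20), this combination is bounded along $h=1/n$. So it contains no negative power, and $\mathsf Q_\beta^{\rm good}(\Theta)$ annihilates it. This proves (22) for these $\beta$. For fixed $h$, both sides of (22) are holomorphic on $O$, so the identity theorem proves the claim.

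**Step 4: conclusion.** Take $\beta=H$ and let $\mathcal P=\ker\mathsf Q_H^{\rm good}(\Theta)$. This space does not depend on $\delta$. It is spanned by functions $h^\alpha(\log h)^i$ with $\alpha\in\Lambda$ and $i<\nu(\alpha)$.

By (22) and (17), $\mathsf T(\cdot,H)$ differs from some $P^\delta\in\mathcal P$ by at most $C\|f\|h^{M_1}$. Together with (18) and (20), this gives
$$|Ef(Y^n)-P^\delta(1/n)|\le C\|f\|\delta^{4M}\qquad(n\ge\delta^{-4}).$$
Take $\delta=2^{-k/4}$ and apply Lemma 8. This proves (4) and the bound on the coefficients.

Asymptotic expansions are unique, so the coefficients are linear in $f$ and independent of $M$. By (12), the constant term is $Ef(Y_1)$. ∎

## 7. Proof of Theorem 2

Let $D$ be the Malliavin derivative with respect to $X$, and let $D^*$ be its adjoint.

**Step 1: $Y^n$ is bounded in every $\mathbb D^{k,q}$.** Let $X'$ be an independent copy of $X$. Run the scheme (8) with driver $(X,X')$, and call the result $Y^n(\lambda)$. By Proposition 4, $\partial_\lambda^kY^n(0)$ is bounded in every $L^q$.

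Given $X$, this derivative is a polynomial of degree at most $k$ in the increments of $X'$. Its part of degree $k$ is the $k$-th differential of $Y^n$ evaluated on those increments. So its projection on the $k$-th chaos of $X'$ is the multiple Wiener integral of $D^kY^n$. Hence
$$k!\,\|D^kY^n\|^2\le E\big[\,|\partial_\lambda^kY^n(0)|^2\mid X\big].$$
This proves the claim. By (12), $Y_1$ also lies in every $\mathbb D^{k,q}$.

**Step 2: localisation.** For $G\in\mathbb D^\infty$ we have $E\|DG\|^{2k}=E[G\,D^*(\|DG\|^{2k-2}DG)]$. The inequalities of Hölder and Meyer then give
$$\|DG\|_{L^{2k}}^2\le C\|G\|_{L^{2k}}\|G\|_{\mathbb D^{2,2k}}.$$
Apply this to the components of $Y^n-Y_1$, and use (12). The Malliavin determinant $\sigma_n$ of $Y^n$ then satisfies $\|\sigma_n-\sigma\|_{L^q}\le C_qn^{-\kappa/8}$ for all $q$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, zero below $1/4$ and one above $1/2$. Put $\chi_n=\chi(\sigma_n/\sigma)$. Since $1/\sigma$ has all moments, $E(1-\chi_n)=O(n^{-\infty})$. Define the measure
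$$\pi_n(dy)=E[\chi_n;\ Y^n\in dy].$$
It is within $O(n^{-\infty})$ of $\mathrm{Law}(Y^n)$ in total variation.

Consider sequences $G_n$ that, for every $j$, equal $\sigma_n^j$ times a sequence bounded in $\mathbb D^\infty$. Since $u^{-j}\chi(u)$ is in $C_b^\infty$ and $1/\sigma\in\mathbb D^\infty$, this class contains $\chi_nP(Y^n)$ for each polynomial $P$.

With $\mathrm{cof}$ denoting the cofactors of the Malliavin matrix of $Y^n$, integration by parts reads
$$E[\partial_ig(Y^n)\,\sigma_nG]=E\Big[g(Y^n)\,D^*\Big(G\sum_j\mathrm{cof}_{ij}\,DY^{n,j}\Big)\Big].$$
This operation preserves the class. Iterating it shows that $|\xi|^k\,|E[\chi_nP(Y^n)e^{i\xi\cdot Y^n}]|$ is bounded in $n$ and $\xi$, for every $k$ and $P$. So the Fourier transforms of the $\pi_n$ are bounded in $\mathcal S$. Hence the $\pi_n$ have densities that are bounded in $\mathcal S$.

**Step 3: interpolation.** The Hilbert norms $\|g\|_s=\|(1+|y|^2-\Delta)^sg\|_{L^2}$ define the topology of $\mathcal S$. They satisfy $\|g\|_s^2\le\|g\|_{-K}\|g\|_{2s+K}$.

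Fix $s$ and $M\notin\Lambda$, and take $M'>2M$ with $M'\notin\Lambda$. Let $\mathcal P$ be spanned by the functions $h^\alpha(\log h)^i$ with $\alpha\in\Lambda$, $\alpha<M'$ and $i<\nu(\alpha)$. Theorem 1 gives $K$ and an element $P$ of $\mathcal P$ with distribution-valued coefficients such that
$$\|\pi_n-P(1/n)\|_{-K}\le Cn^{-2M}.$$

For large $k$, let $P_k\in\mathcal P\otimes\mathcal S$ interpolate $(\pi_n)$ at the nodes chosen in the proof of Lemma 8. Interpolation is uniformly bounded and reproduces $P$. So for $2^k\le n\le2^{k+2}$,
$$\|\pi_n-P_k(1/n)\|_{-K}\le C2^{-2kM},\qquad \|\pi_n-P_k(1/n)\|_{2s+K}\le C .$$
Hence $\|\pi_n-P_k(1/n)\|_s\le C2^{-kM}$, and Lemma 8 gives the expansion in the norm $\|\cdot\|_s$. By uniqueness, its coefficients represent the $c_{\alpha,i}$ and do not depend on $s$. So they lie in $\mathcal S$. ∎

## 8. Proof of Corollary 3

**(a)** For $H<1/2$, the smallest positive element of $\Lambda$ is $4H-1$, and $\nu(4H-1)=1$. So both limits exist, and the second equals $\|\pi_{4H-1,0}\|_{L^1}$.

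For the example, take $m=3$, $d=2$, $y_0=0$ and
$$V_0=0,\qquad V_1=\partial_1,\qquad V_2=\cos(y^1)\,\partial_2+\sin(y^1)\,\partial_3 .$$
The fields $V_1,V_2,[V_1,V_2]$ span $\mathbb R^3$. The last two coordinates of (2) form the complex number $\sum_{k<n}e^{iX^1_{t_k}}\Delta_kX^2$.

Put $F(y)=(y^2)^2+(y^3)^2$, $u(t)=t^{2H}$ and $G(t)=(1-t)e^{-u(t)/2}$. Independence of $X^1$ and $X^2$, followed by summation by parts, gives
$$EF(Y^n)=n\Big(\Delta_0u\,G(0)+\sum_{k=1}^{n-1}(\Delta_ku-\Delta_{k-1}u)G(t_k)\Big)=-\langle\Pi u',\Pi G'\rangle .$$
Here $\Pi$ is the orthogonal projection of $L^2[0,1]$ onto the step functions of the grid. By (12), $EF(Y_1)=-\langle u',G'\rangle$. Therefore
$$EF(Y^n)-EF(Y_1)=\langle(1-\Pi)u',(1-\Pi)G'\rangle .$$

The function $G'+\frac12u'$ has derivative $O(t^{4H-2}+t^{2H-1})$, which is integrable. So $\|(1-\Pi)(G'+\frac12u')\|^2=O(h)$. By scaling,
$$\|(1-\Pi)u'\|^2=h^{4H-1}\sum_{k<n}b_k,\qquad b_k=\int_k^{k+1}\big(u'(t)-u(k+1)+u(k)\big)^2dt .$$
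Each $b_k$ is positive, and $b_k\asymp k^{4H-4}$. Hence
$$EF(Y^n)-EF(Y_1)=-\tfrac12\Big(\sum_{k\ge0}b_k\Big)n^{1-4H}+O(n^{-2H}).$$

The moments of $Y^n$ are bounded, so $EF(Y^n)=\int F\pi_n+O(n^{-\infty})$. Thus $\int F\pi_{4H-1,0}<0$, and $\pi_{4H-1,0}\ne0$. For this equation, the weak error is therefore of exact order $n^{1-4H}$ for every $f$ outside a hyperplane.

At $H=3/4$, the same computation gives an error asymptotic to $-cn^{-2}\log n$ with $c>0$. So the logarithms in the theorems cannot be omitted in general.

**(b)** Let $\tau a_n=a_{2n}$. The operator $(\tau-2^{-\alpha})^{\nu(\alpha)}$ annihilates $n^{-\alpha}(\log n)^i$ for $i<\nu(\alpha)$, and $\sum_jw_j=1$. Apply $\sum_jw_j\tau^j$ to (4).

**(c)** Use the scheme (2) with $n\asymp\varepsilon^{-1/M}$. Average $\lceil\varepsilon^{-2}\rceil$ independent copies of the bounded variable $\sum_jw_jf(Y^{2^jn})$. By (b), the root mean square error is $O(\varepsilon)$. Exact simulation of the fBm increments costs $O(n\log n)$ per copy (see [BFRS]). Take $M>1/\eta$. ∎
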